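\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true, citecolor=red, linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Large Support from Descartes' Rule]{Large Support in Every Irreducible Factor: A Short Proof from Descartes' Rule of Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mishra's theorem that, for every large $m$, some
rational polynomial with exactly $m$ terms has only irreducible factors with
$\exp\bigl(\Omega(\sqrt{m/\log m})\bigr)$ terms. The proof compares the
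numbers of roots on the two sides of the imaginary axis. It needs no Mahler
measure, no special values of cyclotomic polynomials and no Hilbert
irreducibility. The examples are explicit integer polynomials that can be
written with $O(m^2)$ bits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A polynomial with few terms can have an irreducible factor with very many, as
$x^p-1$ shows for a large prime $p$. In that example the other factor, $x-1$,
is still sparse. It is harder to make all the irreducible factors long at
once, and Mishra \cite{Mishra} recently showed that they can all be
superpolynomially long. We give a simpler proof of this result.

Let $\supp(P)$ be the set of exponents that occur in a polynomial $P$ with
nonzero coefficient. The following is \cite[Theorem~1.1]{Mishra}, with the
constant in the exponent specified.

\begin{theorem}\label{thm:main}
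For every sufficiently large integer $m$, there is $F\in\mathbb Z[x]$ with
$|\supp(F)|=m$ all of whose irreducible factors $G$ over $\mathbb Q$ satisfy
\begin{equation}\label{eq:main-bound}
 |\supp(G)|>\exp\!\left(\frac13\sqrt{\frac{m}{\log m}}\right).
\end{equation}
\end{theorem}

Our examples are given by the single formula
\begin{equation}\label{eq:F}
 F(x)=q\,(x^N-1)^k+\sum_{p\mid N}\ \sum_{j=0}^{p-1}x^{jN/p}.
\end{equation}
Here $N$ is a product of distinct primes $p\equiv3\pmod4$, the exponent $k$
adjusts the number of terms, and $q$ is any prime greater than $m$.

\subsection{Previous Work on the Problem}

Choudhry and Schinzel \cite{CS} studied the least $K(m)\le\infty$ such that
each rational polynomial with $m$ terms has an irreducible factor with at most
$K(m)$ terms. They obtained a lower bound of order $m^{1.22}$, and Bremner
\cite{Bremner} later sharpened their numerical bounds. Mishra's theorem shows
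that $K(m)$ exceeds every fixed power of $m$ when $m$ is large.

The proof in \cite{Mishra} is the only earlier one we know. It evaluates the
cyclotomic polynomial $\Phi_N$ at two fifth roots of unity, by a formula of
Bzd\k{e}ga, Herrera-Poyatos and Moree \cite{BHM}. A Mahler measure inequality
of Akhtari and Vaaler \cite{AV} turns these values into support bounds for
$\Phi_N$ and for a family of cofactors. The cofactors are then shifted apart,
combined generically, and specialized by Hilbert's irreducibility theorem.
We dispense with all three steps. We keep from \cite{Mishra} the choice of
$\Phi_N$ as one factor, the geometric sums in \eqref{eq:F} as its sparse
multiples, and the balance between the number of primes and their sum.

The tools that replace those steps have classical sources.
Lemma~\ref{lem:Descartes} is a half-plane form of the principle that the roots
of a sparse polynomial are evenly distributed in angle; see Hayman
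\cite{Hayman} and Khovanskii \cite{Khovanskii}. Lemma~\ref{lem:cyclotomic} is
essentially a computation from Lehmer's study of totatives \cite{Lehmer}. The
use of a large prime multiplier in Proposition~\ref{prop:factorization}
follows the irreducibility criteria for $f+qg$ of Cavachi \cite{Cavachi} and
of Cavachi, V\^aj\^aitu and Zaharescu \cite{CVZ}. What is new here is their
application to this problem, and we prove all three statements in full.

\subsection{An Overview of the Proof}

For a nonzero polynomial $P$, define its \emph{imbalance} by
\[
 \nu(P)=\#\{\text{roots with }\Re\alpha>0\}
       -\#\{\text{roots with }\Re\alpha<0\},
\]
where the roots $\alpha$ are counted with multiplicity. Unlike the number of
terms, the imbalance behaves predictably under multiplication:
\begin{equation}\label{eq:additive}
 \nu(P_1P_2)=\nu(P_1)+\nu(P_2).
\end{equation}
Descartes' rule shows that a polynomial with few terms has small imbalance.
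If $N$ is a product of $r$ distinct primes congruent to $3$ modulo $4$, then
$\Phi_N$ has imbalance $\pm2^r$, so it has many terms. The polynomial
\eqref{eq:F} turns out to be a power of $\Phi_N$ times one irreducible
polynomial $Q$. Since $F$ is sparse, $Q$ must cancel nearly all the imbalance
coming from $\Phi_N$, so $Q$ has many terms too.

Besides Descartes' rule, we use only Gauss's lemma, the basic properties of
$\Phi_N$ and, as in \cite{Mishra}, a count of primes in a fixed arithmetic
progression.

\section{Descartes' Rule and Exponential Imbalance of Cyclotomic Roots}

\subsection{A large imbalance requires many terms}

We need Descartes' rule of signs only in its weak form: a nonzero real
polynomial with at most $s$ terms has at most $s-1$ positive roots and at most
$s-1$ negative roots.

\begin{lemma}\label{lem:Descartes}
If $P\in\mathbb R[x]$ and $P(0)\ne0$, then $|\nu(P)|<2\,|\supp(P)|$.
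\end{lemma}

\begin{proof}
Put $s=|\supp(P)|$ and, for real $t$, put $R(t)=\Re P(it)$. Then $R$ is a real
polynomial with at most $s$ terms and $R(0)\ne0$, so it has at most $2s-2$
real roots.

Let $a+bi$ be a root of $P$. The corresponding factor $-a+i(t-b)$ of $P(it)$
is a real multiple of $\exp\bigl(-i\arctan\frac{t-b}{a}\bigr)$ if $a\ne0$, and
a real multiple of $i$ if $a=0$. Hence $P(it)$ is a real multiple of
$e^{i\theta(t)}$, where
\[
 \theta(t)=\theta_0-\sum_{a\ne0}\arctan\frac{t-b}{a},
\]
$\theta_0$ is a constant, and the sum runs with multiplicity over the roots
off the imaginary axis. The function $\theta$ is continuous, and
$\theta(-\infty)-\theta(+\infty)=\pi\nu(P)$. It therefore attains at least
$|\nu(P)|-1$ different odd multiples of $\pi/2$, and $R$ vanishes wherever it
attains one. Thus $|\nu(P)|-1\le2s-2$.
\end{proof}

\subsection{The imbalance of a cyclotomic polynomial}

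From now on, $N$ is a product of $r\ge1$ distinct primes congruent to $3$
modulo $4$, and $p$ denotes a prime divisor of $N$.

\begin{lemma}\label{lem:cyclotomic}
We have $\nu(\Phi_N)=(-2)^r$.
\end{lemma}

\begin{proof}
Let $d\mid N$. As $d$ is odd, the roots of $x^d-1$ are $e^{2\pi ij/d}$ with
$|j|<d/2$. The $2\lfloor d/4\rfloor+1$ roots with $|j|<d/4$ have positive real
part, and the others have negative real part. So
\[
 \nu(x^d-1)=4\lfloor d/4\rfloor+2-d=
 \begin{cases}
  \phantom{-}1,&d\equiv1\pmod4,\\
  -1,&d\equiv3\pmod4.
 \end{cases}
\]
This equals the M\"obius function $\mu(d)$, because $d$ is a product of
distinct primes congruent to $-1$ modulo $4$. Now \eqref{eq:additive} and the
identity $\Phi_N=\prod_{d\mid N}(x^d-1)^{\mu(N/d)}$ give
\[
 \nu(\Phi_N)=\sum_{d\mid N}\mu(N/d)\mu(d)=2^r\mu(N)=(-2)^r.\qedhere
\]
\end{proof}

\section{Construction Using a Prime Leading Coefficient}

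\subsection{The polynomial and its terms}

Let $B=\sum_{p\mid N}p$. Fix an integer $k\ge1$ and a prime $q>2B$, and write
\eqref{eq:F} as
\[
 F(x)=q\,(x^N-1)^k+S(x),
 \qquad
 S(x)=\sum_{p\mid N}\ \sum_{j=0}^{p-1}x^{jN/p}.
\]
The fractions $j/p$ with $0<j<p$ are all distinct. So $S$ consists of the
constant $r$ and of $B-r$ further terms, each with coefficient $1$ and
exponent strictly between $0$ and $N$. The $k+1$ terms of $q(x^N-1)^k$ have
exponents $0,N,\ldots,kN$. Since $q>r$, we get
\begin{equation}\label{eq:count}
 F(0)=r\pm q\ne0,
 \qquad
 |\supp(F)|=k+1+B-r.
\end{equation}

\subsection{The two irreducible factors}

As the leading coefficient of $F$ is prime, it suffices to find its monic
integer factors.

\begin{proposition}\label{prop:factorization}
We have $F=\Phi_N^{\,e}\,Q$, where $e\ge1$ and $Q$ is irreducible over
$\mathbb Q$.
\end{proposition}

\begin{proof}
Suppose that $\zeta^N=1$. The sum $\sum_{j=0}^{p-1}\zeta^{jN/p}$ equals $p$ if
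$\zeta^{N/p}=1$, and equals $0$ otherwise. Hence $F(\zeta)=S(\zeta)$ vanishes
exactly when $\zeta^{N/p}\ne1$ for every $p$. In other words,
\begin{equation}\label{eq:gcd}
 \gcd(F,\,x^N-1)=\Phi_N.
\end{equation}

The polynomial $F$ has a coefficient equal to $1$, and its leading coefficient
is $q$. By Gauss's lemma, it is a product of integer polynomials that are
irreducible over $\mathbb Q$ and have positive leading coefficients. Since $q$
is prime, all of them are monic except one, which we call $Q$.

Let $A$ be one of the monic factors, and suppose that $A\ne\Phi_N$. By
\eqref{eq:gcd} and the irreducibility of $\Phi_N$, it is coprime to $x^N-1$.
The resultant $\prod_{A(\alpha)=0}(\alpha^N-1)$ is then a nonzero integer, so
$y=|\alpha^N-1|\ge1$ for some root $\alpha$ of $A$. For $0\le n<N$ we have
\[
 |\alpha|^n\le\max\{1,|\alpha|^N\}\le1+y\le2y,
\]
and $S(\alpha)$ is a sum of $B$ such powers $\alpha^n$. Since $F(\alpha)=0$,
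it follows that
\[
 qy\le qy^k=|S(\alpha)|\le2By,
\]
contrary to $q>2B$. Thus $F=\Phi_N^{\,e}\,Q$ for some $e\ge0$. Finally
$e\ge1$, because $\Phi_N$ divides $F$ and has smaller degree, so that $F$ is
reducible.
\end{proof}

One estimate now handles both factors.

\begin{corollary}\label{cor:support}
Let $m=|\supp(F)|$. Every irreducible factor of $F$ over $\mathbb Q$ has more
than $2^{r-1}-m$ terms.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:cyclotomic} gives $|\nu(\Phi_N)|=2^r$, and
Lemma~\ref{lem:Descartes} gives $|\nu(F)|<2m$. By \eqref{eq:additive},
\[
 |\nu(Q)|=|\nu(F)-e\,\nu(\Phi_N)|>2^r-2m.
\]
Any irreducible factor $G$ is a constant multiple of $\Phi_N$ or of $Q$, and
$G(0)\ne0$ by \eqref{eq:count}. Applying Lemma~\ref{lem:Descartes} to $G$
yields $2\,|\supp(G)|>|\nu(G)|>2^r-2m$.
\end{proof}

\section{Selecting the primes and reaching exactly
\texorpdfstring{$m$}{m} terms}

The last step uses the prime number theorem for arithmetic progressions
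\cite[Chapters~20--22]{Davenport}, in the following special case.

\begin{theorem}[de la Vall\'ee Poussin]\label{thm:primes}
The number of primes up to $X$ that are congruent to $3$ modulo $4$ is
asymptotic to $X/(2\log X)$ as $X\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be large, and put
\[
 L=\sqrt{m/\log m},\qquad X=\sqrt{m\log m},\qquad r=\lfloor L/2\rfloor.
\]
Since $X/(2\log X)\sim L$, Theorem~\ref{thm:primes} provides $r$ distinct
primes up to $X$ that are congruent to $3$ modulo $4$. Let $N$ be their
product. Their sum satisfies $B\le rX\le m/2$, so we may take $k=m-1-B+r\ge1$
and let $q$ be any prime greater than $m$.

By \eqref{eq:count}, the polynomial $F$ has exactly $m$ terms. By
Corollary~\ref{cor:support}, each of its irreducible factors $G$ satisfies
\[
 |\supp(G)|>2^{L/2-2}-m>e^{L/3}.
\]
The last inequality holds for large $m$ because $\frac12\log2>\frac13$ and
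$\log m=o(L)$. This is \eqref{eq:main-bound}.
\end{proof}

The construction also controls the bit length of the examples, which is not
estimated in \cite{Mishra}. By Bertrand's postulate we may take $q\le2m$.
Since $k\le m$, the coefficients of $F$ are then at most $2m\cdot2^m$ in
absolute value, and $\deg F\le mX^r$. Each coefficient and each exponent thus
has $O(m)$ bits. The terms of $F$ can therefore be listed in $O(m^2)$ bits,
while listing the terms of any one irreducible factor takes more than
$e^{L/3}$ bits.

\end{document}
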